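\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite,hyperref}
\DeclareMathOperator{\ADF}{ADF}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Disc}{{\mathbb D}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\norm}[2]{\Vert{#1}\Vert_{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\title[Rudin-Shapiro-Like Sequences in Every Norm]{Rudin-Shapiro-Like Sequences with \\ Optimal Asymptotic Flatness in Every Norm}
\author{Claude}
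\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Katz, Lee, and Trunov showed that a family of Rudin-Shapiro-like polynomials attains the maximum asymptotic merit factor $3$ exactly when its seed is the interleaving of a Golay complementary pair.
This is a theorem about the $L^4$ norm on the unit circle.
We extend it to every $L^p$ norm with $0\leq p\leq\infty$ and $p\not=2$, from the Mahler measure to the peak value.
For every seed and every choice of signs we find the limit of the normalized norm, and we show that convergence is exponentially fast, uniformly in $p$.
The optimal seeds are the same for all $p$.
These results follow from a limit law for the values of the polynomials, which holds with a power saving on all arcs down to the shortest possible scale.
For the classical Rudin-Shapiro polynomials, this gives quantitative and local forms of the conjectures of Saffari and Montgomery proved by Rodgers, and it answers a question of Erd\'elyi about the Mahler measure on short arcs.
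We also show that binary seeds of every large length come close to the optimum in all norms at once.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the flatness of Rudin-Shapiro-like polynomials on the complex unit circle $\T$, and the choice of starting polynomial that makes them flattest.
A sequence $(a_0,\ldots,a_d)$ of complex numbers with $a_d\not=0$ is regarded as the polynomial $a(z)=a_0+\cdots+a_d z^d$.
Its {\it length} is $d+1$, and it is {\it binary} if all its terms lie in $\{1,-1\}$.
We write $a^\dag(z)=\conj{a_d}+\cdots+\conj{a_0}z^d$.
A {\it seed} is a polynomial $f_0\in\C[z]$ with $f_0(0)\not=0$, and $\ell$ always denotes its length.
Given {\it multipliers} $\sigma_0,\sigma_1,\ldots\in\T$, the {\it stem} of $f_0$ is the family $f_0,f_1,\ldots$ defined by
\begin{equation}\label{recursion}
f_{n+1}(z)=f_n(z)+\sigma_n z^{1+\deg f_n} f_n^\dag(-z).
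\end{equation}
Thus $f_n$ has length $2^n\ell$.
With multipliers in $\{1,-1\}$, these are the {\it Rudin-Shapiro-like polynomials} studied by Borwein and Mossinghoff \cite{BM} for binary seeds and by Katz, Lee, and Trunov \cite{KLT1,KLT2} for general seeds.
The classical Rudin-Shapiro polynomials form one of the stems of the seed $1$.

All integrals over $\T$ use Lebesgue measure of total mass $1$, and $|I|$ denotes the measure of $I\subseteq\T$.
We put $\norm{a}{p}=(\int|a|^p)^{1/p}$ for $0<p<\infty$.
The limiting cases are the {\it Mahler measure} $\norm{a}{0}=\exp\int\log|a|$ and the {\it peak value} $\norm{a}{\infty}$, and we call all of these quantities norms.
Each ratio $\norm{a}{p}/\norm{a}{2}$ with $p\not=2$ measures flatness, and one wants it to be close to $1$.
The case $p=4$ governs mean square aperiodic autocorrelation: the {\it autocorrelation demerit factor} is
\[
\ADF(a)=\frac{\norm{a}{4}^4}{\norm{a}{2}^4}-1,
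\]
and its reciprocal is the {\it merit factor}.
The case $p=\infty$ governs the ratio of peak power to average power.

Every seed can be written uniquely as $f_0(z)=g(z^2)+z h(z^2)$, and is then called the {\it interleaving} of $g$ with $h$.
We define the {\it profile} of the seed to be the function $W\geq 0$ on $\T$ with
\[
W(z)^2=\frac{|f_0(z)|^2+|f_0(-z)|^2}{2\norm{f_0}{2}^2}=\frac{|g(z^2)|^2+|h(z^2)|^2}{\norm{g}{2}^2+\norm{h}{2}^2}.
\]
Then $\norm{W}{2}=1$.
One calls $(g,h)$ a {\it Golay complementary pair} if $|g|^2+|h|^2$ is constant on $\T$, that is, if $W=1$.
In this notation, the main result of Katz, Lee, and Trunov \cite[Theorem 1.3 and Corollary 2.2]{KLT2} reads as follows.

\begin{theorem}[Katz-Lee-Trunov, 2017]\label{known}
If $f_0,f_1,\ldots$ is a stem with multipliers in $\{1,-1\}$, then
\[
\lim_{n\to\infty}\ADF(f_n)=-1+\frac{4}{3}\norm{W}{4}^4\geq\frac13.
\]
Equality holds exactly when $f_0$ is the interleaving of a Golay complementary pair.
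\end{theorem}

This theorem rests on exact formulas for the fourth moment, as do the later results of Katz and Moore \cite{KM} on recursively constructed Golay pairs.
The other norms are harder, even for the classical polynomials.
Set
\[
\kappa_p=\frac{\sqrt2}{(1+p/2)^{1/p}}\quad(0<p<\infty),\qquad \kappa_0=\sqrt{2/e},\qquad \kappa_\infty=\sqrt2.
\]
Saffari conjectured that the classical polynomials satisfy $\norm{f_n}{p}/\norm{f_n}{2}\to\kappa_p$.
Doche and Habsieger \cite{DH} verified this for small even $p$, and Rodgers \cite{Rodgers} proved it for $0<p<\infty$.
Rodgers also proved Montgomery's conjecture that the normalized values become uniformly distributed in a disc.
Erd\'elyi \cite{E-Mahler} then settled the case $p=0$.
The theorems of Rodgers and Erd\'elyi concern one seed and one sequence of multipliers, and they come with no error term.

Our main result covers all seeds, all multipliers, and all norms.
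Throughout the paper, constants implied by $O$, $\ll$, and $\gg$ may depend on the seed but on nothing else, unless we say otherwise.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for every seed $f_0$, all multipliers in $\T$, all $n\geq0$, and all $p\in[0,\infty]$,
\begin{equation}\label{asymptotic}
\frac{\norm{f_n}{p}}{\norm{f_n}{2}}=\kappa_p\norm{W}{p}+O(2^{-cn}).
\end{equation}
The limit is at most $\kappa_p$ if $p<2$, and at least $\kappa_p$ if $p>2$.
For each $p\not=2$, it equals $\kappa_p$ if and only if $f_0$ is the interleaving of a Golay complementary pair.
\end{theorem}

Since $\kappa_4^4=4/3$, the case $p=4$ contains Theorem \ref{known}.
A seed that is optimal for one norm is therefore optimal for all of them.
As an example of a seed that is not optimal, take $1+z+z^2$, for which $W^2=(3+z^2+z^{-2})/3$.
Its limiting demerit factor is $17/27$, as listed in \cite[Table 1]{KLT2}.
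Its limiting normalized peak value is $\sqrt{10/3}$, and its limiting normalized Mahler measure is $\bigl((3+\sqrt5)/(3e)\bigr)^{1/2}$.

We deduce Theorem \ref{main} from a description of the values of $f_n$.
Away from the finitely many zeros of $W$, put
\[
X_n(z)=\frac{f_n(z)}{\sqrt2\,\norm{f_n}{2}\,W(z)}.
\]
We shall see that $X_n$ takes values in the closed unit disc $\Disc$.

\begin{theorem}\label{local}
There is an absolute constant $c_0\in(0,1]$ such that, for every seed, all multipliers in $\T$, all $n\geq0$, every arc $I\subseteq\T$ of positive measure, and every convex set $E\subseteq\Disc$,
\[
\frac{|\{z\in I: X_n(z)\in E\}|}{|I|}=\frac{\area(E)}{\pi}+O\bigl((2^n|I|)^{-c_0}\bigr).
\]
\end{theorem}

So the values equidistribute on any arcs with $2^n|I|\to\infty$.
This range is best possible: when $2^n|I|$ is bounded, Bernstein's inequality confines $X_n(I)$ to boundedly many curves of bounded length.
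The error term in \eqref{asymptotic} is also best possible apart from the value of $c$, since the classical polynomials have $\ADF(f_n)=(1-(-1/2)^n)/3$ (see \cite{BM}).
We record three further consequences.

\begin{corollary}\label{consequences}
Let $f_0,f_1,\ldots$ be a stem with multipliers in $\T$.
\begin{enumerate}[(i)]
\item If $\Phi\colon[0,\infty)\to\R$ is continuous and strictly convex, then
\[
\lim_{n\to\infty}\int\Phi\left(\frac{|f_n|^2}{\norm{f_n}{2}^2}\right)=\int_0^1\left(\int\Phi(2tW^2)\right)dt\geq\int_0^1\Phi(2t)\,dt.
\]
Equality holds exactly when $f_0$ is the interleaving of a Golay pair.
\item On every arc $I$ with $|I|\geq2^{-n}$, we have $\exp\bigl(|I|^{-1}\int_I\log|X_n|\bigr)\gg1$.
\item The number of zeros of $f_n$ on $\T$, with multiplicity, is $O(2^{(1-c_0/2)n})$.
\end{enumerate}
\end{corollary}

For the classical polynomials of length $N=2^n$, Erd\'elyi proved (ii) for arcs of length at least $(\log N)^{3/2}N^{-1/2}$.
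He asked whether it holds down to length $32\pi/N$ \cite[Theorem 1.3 and Problem 5.4]{E-arcs}, and (ii) shows that it does.
Part (iii) gives a power saving over his bound of $o(N)$ zeros \cite{E-zeros}.

Binary Golay pairs are rare, so it is natural to ask how close a binary seed of a given length can come to the optimum.
Let $\Delta(\ell)$ be the distance from $\ell$ to the nearest sum of two squares.

\begin{theorem}\label{binary}
\begin{enumerate}[(i)]
\item There are absolute constants $C,c'>0$ such that, for every $\ell\geq2$, some binary seed of length $\ell$ has $\norm{W-1}{\infty}\leq C(\log\ell)^{-c'}$.
For this seed, the limit in Theorem \ref{main} is within $\sqrt2\,C(\log\ell)^{-c'}$ of $\kappa_p$ for all $p\in[0,\infty]$.
\item Every stem of a binary seed of even length $\ell$ satisfies
\[
\lim_{n\to\infty}\ADF(f_n)\geq\frac13+\frac{8\Delta(\ell)}{3\ell^2}.
\]
\end{enumerate}
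\end{theorem}

Our starting point is the approach of Rodgers \cite{Rodgers}.
He writes the recursion as a product of unitary matrices and, in each representation of the unitary group, studies a transfer operator on trigonometric polynomials of bounded degree.
He proves that each of these operators has spectral radius less than $1$.
That does not control products of operators with different multipliers, and it gives no uniformity in the representation.
The new ingredient here is Proposition \ref{gap}: any seven consecutive steps contract the norm by an absolute factor.
The principle that non-integrability of a group extension produces such uniform estimates is due to Dolgopyat \cite{Dolgopyat}, and its interpretation as escape to high frequencies appears in work of Faure \cite{Faure} and Arnoldi \cite{Arnoldi}.
We do not use their theorems, since in our setting one differentiation gives a direct proof.

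Section \ref{sec-local} proves Theorem \ref{local}.
Section \ref{sec-main} deduces Theorem \ref{main} and Corollary \ref{consequences}.
Section \ref{sec-binary} proves Theorem \ref{binary} and poses two questions.

\section{Proof of Theorem \ref{local}}\label{sec-local}

We first put the recursion into matrix form.
For $x\in\T$, define the unitary matrices
\[
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad M(x)=H\diag(1,x).
\]
Given $\tau_0,\tau_1,\ldots\in\T$, let
\[
U_n(x)=M(\tau_{n-1}x^{2^{n-1}})\cdots M(\tau_1x^2)M(\tau_0x).
\]
Vectors in $\C^2$ are treated as columns, and $\Sph$ is the unit sphere of $\C^2$.

\begin{lemma}\label{matrix}
Let $f_0,f_1,\ldots$ be a stem and let $r_0(z)=f_0^\dag(-z)$.
Write $(f_0,r_0)=d\,v$, where $d$ is the greatest common divisor of $f_0$ and $r_0$, so that $v$ is a vector of polynomials that never vanishes.
Put $u=dv/|dv|$.
Then there are $\tau_0,\tau_1,\ldots\in\T$ such that the following hold for all $n$.
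\begin{enumerate}[(i)]
\item The first coordinate of $U_n(z^\ell)v(z)$ is the polynomial $2^{-n/2}f_n(z)/d(z)$.
\item The first coordinate of the unit vector $U_n(z^\ell)u(z)$ is $X_n(z)$, and the second has magnitude $|X_n(-z)|$.
\end{enumerate}
Furthermore, $u$ is Lipschitz with respect to arc length, with constant $O(1)$, on every arc that contains no zero of $d$.
\end{lemma}
\begin{proof}
Let $N=2^n\ell$.
On $\T$ we have $f_n^\dag(z)=z^{N-1}\conj{f_n(z)}$, so \eqref{recursion} gives
\[
f_{n+1}^\dag(-z)=(-1)^{N-1}\conj{\sigma_n}\bigl(f_n(z)-\sigma_nz^Nf_n^\dag(-z)\bigr).
\]
Define $r_{n+1}(z)=f_n(z)-\sigma_nz^Nf_n^\dag(-z)$.
Then for every $n$ we have $r_n(z)=\lambda_nf_n^\dag(-z)$ with a constant $\lambda_n\in\T$.
With $\tau_n=\sigma_n/\lambda_n$, we obtain $(f_{n+1},r_{n+1})=\sqrt2\,M(\tau_nz^N)(f_n,r_n)$, and hence
\[
(f_n,r_n)=2^{n/2}U_n(z^\ell)(f_0,r_0).
\]
This proves (i).
Part (ii) follows because $|dv|=\sqrt2\,\norm{f_0}{2}W$, $\norm{f_n}{2}=2^{n/2}\norm{f_0}{2}$, $|r_n(z)|=|f_n(-z)|$, and $W$ is even.

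Finally, $v/|v|$ is smooth on $\T$, and $d/|d|$ is a constant times a product of factors $(z-a)/|z-a|$.
Such a factor is smooth on $\T$ if $a\not\in\T$.
If $a=e^{i\alpha}$, it equals $ie^{i(\theta+\alpha)/2}$ at $z=e^{i\theta}$ for $\alpha<\theta<\alpha+2\pi$.
\end{proof}

We test equidistribution on $\Sph$ against spherical harmonics, whose standard properties can be found in \cite{DaiXu}.
Fix $k\geq1$.
Let $V_k$ be the space of complex spherical harmonics of degree $k$ on $\Sph\subset\R^4$, with the $L^2$ norm for the uniform probability measure, which we write as $|\cdot|$.
The group $U(2)$ acts unitarily on $V_k$ by $(\rho(T)Y)(u)=Y(T^{-1}u)$.
For a Hermitian $2\times2$ matrix $B$, define the Hermitian operator $\widehat B$ on $V_k$ by $\rho(e^{itB})=e^{it\widehat B}$.
The map $B\mapsto\widehat B$ is linear, and it sends $TBT^{-1}$ to $\rho(T)\widehat B\rho(T)^{-1}$.
We need three facts.
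\begin{enumerate}[(a)]
\item For $P=\diag(0,1)$, the eigenvalues of $\widehat P$ are integers in $[-k,k]$.
Indeed, $\diag(1,e^{it})$ multiplies each monomial of degree $k$ in the coordinates and their conjugates by some $e^{ijt}$ with $|j|\leq k$.
\item If $B_1,B_2,B_3$ are traceless Hermitian matrices that are orthonormal for the inner product $\frac12\tr(BB')$, then $\sum_j|\widehat{B_j}Y|^2=k(k+2)|Y|^2$ for $Y\in V_k$.
Indeed, the curves $e^{itB_j}u$ are three orthogonal great circles through $u$, traversed at unit speed.
So $-\sum_j\widehat{B_j}^2$ is the Laplacian of $\Sph$, which acts on $V_k$ as $-k(k+2)$.
\item For $u\in\Sph$, there is a unique $Z_u\in V_k$ with $Y(u)=\langle Y,Z_u\rangle$ for all $Y\in V_k$.
It satisfies $\rho(T)Z_u=Z_{Tu}$ and $|Z_u|=\sqrt{\dim V_k}=k+1$.
\end{enumerate}

Let $F(y)=\sum_jF_jy^j$ be a trigonometric polynomial with coefficients in $V_k$.
Its {\it frequencies} are the $j$ with $F_j\not=0$, and its {\it degree} is the largest magnitude of a frequency.
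We write $\|F\|^2=\int|F|^2=\sum_j|F_j|^2$ and $DF=\sum_jjF_jy^j$.
Thus $D=-i\,d/d\theta$ when $y=e^{i\theta}$, and $\|DF\|\leq(\deg F)\|F\|$.
Let $\Pi$ be the orthogonal projection that keeps the frequencies divisible by $128$.
The next lemma says that the logarithmic derivative of $U_7$ moves every element of the image of $\Pi$ well out of that image.

\begin{lemma}\label{derivative}
Let $A=(DU_7)U_7^{-1}$.
Then $A(y)$ is Hermitian, and $\widehat A(y)$ has operator norm at most $127k$.
If $G$ is a $V_k$-valued trigonometric polynomial with $\Pi G=G$, then
\[
\|(1-\Pi)\widehat AG\|\geq2k\|G\|.
\]
\end{lemma}
\begin{proof}
For $0\leq j\leq6$, put $x_j=\tau_jy^{2^j}$ and $T_j=M(x_6)\cdots M(x_{j+1})H$, so that $T_6=H$.
The product rule gives
\[
A=\sum_{j=0}^62^j\,T_jPT_j^{-1},
\]
and the assertions about $A(y)$ follow from (a).

Put $S_0=\diag(1,-1)$ and $S(x)=\left(\begin{smallmatrix}0&\conj x\\x&0\end{smallmatrix}\right)$, and let $N_j=T_jS_0T_j^{-1}$.
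Then $T_jPT_j^{-1}=(1-N_j)/2$.
Since $T_{j-1}=T_j\diag(1,x_j)H$ and $HS_0H=S(1)$, for $1\leq j\leq6$ we have
\begin{equation}\label{frames}
N_{j-1}=T_jS(x_j)T_j^{-1}\qquad\text{and}\qquad N_j=T_{j-1}S(1)T_{j-1}^{-1}.
\end{equation}
The matrix $T_j$ is a function of $y^{2^{j+1}}$.
So the first identity shows that, for $j\leq5$, all frequencies of $N_j$ are odd multiples of $2^{j+1}$.
The same is then true of $\widehat{N_j}G$.
Hence the six functions $\widehat{N_0}G,\ldots,\widehat{N_5}G$ are mutually orthogonal and are annihilated by $\Pi$.
The identity matrix and $N_6$ are constant, so their contributions to $\widehat AG$ are fixed by $\Pi$.
With $\nu_j=\|\widehat{N_j}G\|^2$, we conclude that
\begin{equation}\label{variance}
\|(1-\Pi)\widehat AG\|^2=\sum_{j=0}^54^{j-1}\nu_j\geq8(2\nu_3+\nu_4+3\nu_5).
\end{equation}

Now let $N'=T_4S(i)T_4^{-1}$.
By \eqref{frames}, the matrices $N_4,N_5,N'$ are the conjugates by $T_4$ of the orthonormal triple $S_0,S(1),S(i)$, and
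\[
(\Im x_4)N'=N_3-(\Re x_4)N_5.
\]
So (b) shows that at every point of $\T$,
\begin{align*}
(\Im x_4)^2k(k+2)|G|^2
&\leq|\widehat{N_4}G|^2+|\widehat{N_5}G|^2+|\widehat{N_3}G-(\Re x_4)\widehat{N_5}G|^2\\
&\leq2|\widehat{N_3}G|^2+|\widehat{N_4}G|^2+3|\widehat{N_5}G|^2.
\end{align*}
The frequencies of $(\Im x_4)^2-1/2$ are $\pm32$, while those of $|G|^2$ are divisible by $128$.
Integration therefore gives $2\nu_3+\nu_4+3\nu_5\geq k^2\|G\|^2/2$, and we substitute this into \eqref{variance}.
\end{proof}

For $\tau\in\T$, define the transfer operator
\[
(L_\tau F)(z)=\frac12\sum_{y^2=z}\rho(M(\tau y))F(y).
\]
It multiplies $F$ by a unitary operator at each point, discards the odd frequencies, and halves the even ones.
So $\|L_\tau F\|\leq\|F\|$.
By (a), the function $\rho(M(\tau y))$ has degree at most $k$, so $L_\tau$ preserves the space of trigonometric polynomials of degree at most $k$.
By induction,
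\begin{equation}\label{iterate}
(L_{\tau_{n-1}}\cdots L_{\tau_0}F)(z)=2^{-n}\sum_{y^{2^n}=z}\rho(U_n(y))F(y).
\end{equation}

\begin{proposition}\label{gap}
Let $\gamma=1-2^{-19}$.
For every $k\geq1$, all $\tau_0,\ldots,\tau_6\in\T$, and every $V_k$-valued trigonometric polynomial $F$ of degree at most $k$,
\[
\|L_{\tau_6}\cdots L_{\tau_0}F\|\leq\gamma\|F\|.
\]
\end{proposition}
\begin{proof}
Assume that $\|F\|=1$.
Write $\rho(U_7)F=G+G'$, where $G=\Pi(\rho(U_7)F)$.
Then $\|G\|^2+\|G'\|^2=1$, and by \eqref{iterate} the norm to be bounded is $\|G\|$.
Differentiation gives
\[
DG+DG'=\widehat AG+\widehat AG'+\rho(U_7)DF.
\]
Since $D$ commutes with $\Pi$, applying $1-\Pi$ yields
\[
(1-\Pi)\widehat AG=DG'-(1-\Pi)\widehat AG'-(1-\Pi)\rho(U_7)DF.
\]
We have $\deg F\leq k$ and $\deg G'\leq128k$, so Lemma \ref{derivative} shows that
\[
2k\|G\|\leq128k\|G'\|+127k\|G'\|+k.
\]
If $\|G'\|\leq2^{-9}$, this forces $\|G\|\leq3/4$, which contradicts $\|G\|^2+\|G'\|^2=1$.
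So $\|G\|^2\leq1-2^{-18}\leq\gamma^2$.
\end{proof}

We localize this estimate to an arc by means of the Fej\'er kernel.

\begin{proposition}\label{equidistribution}
There is an absolute constant $c_1\in(0,1]$ with the following property.
If $\varphi\colon\Sph\to\R$ is $1$-Lipschitz with mean $0$, if $u\in\Sph$, and if $J\subseteq\T$ is an arc of positive measure, then
\[
\left|\frac1{|J|}\int_J\varphi(U_n(x)u)\right|\ll(2^n|J|)^{-c_1},
\]
with an absolute implied constant.
\end{proposition}
\begin{proof}
All constants in this proof are absolute.
Let $0\leq m\leq n$ and $a\in\T$, and let $K(x)=\sum_{|j|<2^m}(1-2^{-m}|j|)x^j\geq0$.
Fix $k\geq1$, put $F(x)=K(x/a)Z_u$, and let $F^{(j)}=L_{\tau_{j-1}}\cdots L_{\tau_0}F$.

The degree of $\rho(U_m)F$ is less than $2^m(k+1)$, so \eqref{iterate} shows that $F^{(m)}$ has degree at most $k$.
The average of $K(y/a)$ over the solutions of $y^{2^m}=z$ is $1$, so \eqref{iterate} and (c) also give $|F^{(m)}(z)|\leq k+1$.
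Applying Proposition \ref{gap} to the remaining steps in blocks of seven, we obtain $\|F^{(n)}\|\ll k\gamma^{(n-m)/7}$.
Now $\int F^{(n)}=\int K(x/a)Z_{U_n(x)u}$, so for every $Y\in V_k$,
\begin{equation}\label{harmonic}
\left|\int K(x/a)\,Y(U_n(x)u)\right|\ll k\gamma^{(n-m)/7}|Y|.
\end{equation}

By Jackson's theorem on the sphere \cite{DaiXu}, for each integer $q\geq1$ there is a polynomial of degree at most $q$ that is uniformly within $O(1/q)$ of $\varphi$.
Write it as $Y_0+\cdots+Y_q$, with $Y_0$ constant and $Y_k\in V_k$.
Since $\varphi$ has mean $0$ and is bounded by $2$, we have $Y_0=O(1/q)$ and $|Y_k|\ll1$.
Sum \eqref{harmonic} over $k$ and take $q=\lceil\gamma^{-(n-m)/21}\rceil$ to get
\begin{equation}\label{fejer}
\left|\int K(x/a)\,\varphi(U_n(x)u)\right|\ll\frac1q+q^2\gamma^{(n-m)/7}\ll\gamma^{(n-m)/21}.
\end{equation}

Averaging \eqref{fejer} over $a\in J$ replaces $K(x/a)$ with the convolution $|J|^{-1}(1_J*K)(x)$.
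For $|t|\leq1/2$ we have $K(e^{2\pi it})\ll\min(2^m,2^{-m}t^{-2})$ and $\min(|t|,|J|)\leq|t|^{1/2}|J|^{1/2}$.
Hence
\[
\norm{1_J*K-1_J}{1}\leq2\int_{-1/2}^{1/2}K(e^{2\pi it})\min(|t|,|J|)\,dt\ll|J|^{1/2}2^{-m/2}.
\]
The average in the proposition is thus $O\bigl(\gamma^{(n-m)/21}+(2^m|J|)^{-1/2}\bigr)$.
We may assume that $R=2^n|J|\geq1$.
Choose $m$ with $2^{n-m}\leq R^{1/2}<2^{n-m+1}$.
Then $0\leq m\leq n$ and $2^m|J|\geq R^{1/2}$, so both terms are $O(R^{-c_1})$ for a suitable $c_1$.
\end{proof}

It remains to let the starting vector vary with $z$.

\begin{proof}[Proof of Theorem \ref{local}]
Use the notation of Lemma \ref{matrix}.
Let $\varphi$ be as in Proposition \ref{equidistribution}, and put $\psi(z)=\varphi(U_n(z^\ell)u(z))$.
We claim that every arc $I$ satisfies
\begin{equation}\label{lipschitz}
\left|\int_I\psi\right|\ll|I|\,(2^n|I|)^{-c_1/2}.
\end{equation}
The right side increases with $|I|$.
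By cutting $I$ into at most $\ell$ pieces, we may therefore assume that it contains no zero of $d$.
We may also assume that $2^n|I|\geq1$.

Suppose first that $|I|\leq2^{-n/2}/\ell$.
Since $U_n$ is unitary, replacing $u(z)$ with its value at one point of $I$ changes $\psi$ by $O(|I|)$, and $|I|\leq(2^n|I|)^{-1}$.
The map $z\mapsto z^\ell$ stretches $I$ uniformly onto an arc of measure $\ell|I|$.
So Proposition \ref{equidistribution} shows that the average of $\psi$ over $I$ is $O((2^n|I|)^{-c_1})$.
A longer arc can be divided into subarcs of measure between $2^{-n/2}/(2\ell)$ and $2^{-n/2}/\ell$, on each of which the average is $O(2^{-c_1n/2})$.
This proves \eqref{lipschitz}.

The first coordinate of a uniformly distributed point of $\Sph$ is uniformly distributed in $\Disc$.
For $0<\eta\leq1$, the points within $\eta$ of the boundary of the convex set $E$ have area $O(\eta)$.
So $1_E$ lies between two $\eta^{-1}$-Lipschitz functions whose means over $\Disc$ are $\area(E)/\pi+O(\eta)$.
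Compose these functions with the first coordinate, subtract their means, and apply \eqref{lipschitz}.
By Lemma \ref{matrix}(ii), the error in the theorem is $O\bigl(\eta+\eta^{-1}(2^n|I|)^{-c_1/2}\bigr)$.
The theorem is trivial if $2^n|I|<1$.
Otherwise we take $\eta=(2^n|I|)^{-c_1/4}$ and $c_0=c_1/4$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

Theorem \ref{local} controls the moments of $X_n$.
The Mahler measure is also sensitive to very small values on very small sets, and our first lemma deals with these.
The use of Jensen's formula near a point where the polynomial is large follows Erd\'elyi \cite{E-Mahler}; here Theorem \ref{local} supplies the points.
In the notation of Lemma \ref{matrix}, let $a_n=2^{-n/2}f_n/d$.
This is a polynomial of degree less than $2^n\ell$, and on $\T$ we have
\begin{equation}\label{comparable}
|a_n|=|v|\,|X_n|,\qquad 1\ll|v|\ll1.
\end{equation}

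\begin{lemma}\label{logarithm}
Every arc of measure $2^{-n}$ contains $O(1)$ zeros of $a_n$, counted with multiplicity.
Every arc $I$ with $|I|\geq2^{-n}$ satisfies $\int_I\log^2|X_n|\ll|I|$.
\end{lemma}
\begin{proof}
By covering a longer arc, it suffices to treat an arc $I$ of measure $2^{-n}$.
Apply Theorem \ref{local} to the disc of radius $1/2$ about $0$.
It gives a constant $R_0$, depending only on the seed, such that every arc of measure $R_02^{-n}$ contains a point where $|X_n|\geq1/2$.
If $2^n<R_0$, then $\T$ still contains such a point, because $|X_n(z)|^2+|X_n(-z)|^2=1$.
In either case there are a constant $L\geq1$, depending only on the seed, and a real $\theta_0$ with
\[
|X_n(e^{i\theta_0})|\geq1/2\qquad\text{and}\qquad I\subseteq\{e^{i(\theta_0+2^{-n}Ls)}:-1\leq s\leq1\}.
\]

Consider the entire function $Q(s)=a_n(e^{i(\theta_0+2^{-n}Ls)})$.
By \eqref{comparable} we have $|Q(0)|\gg1$ and $\norm{a_n}{\infty}\ll1$.
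The maximum principle gives $|a_n(z)|\leq\max(1,|z|)^{2^n\ell}\norm{a_n}{\infty}$ on $\C$, so $|Q(s)|\ll1$ for $|s|\leq8$.
By Jensen's formula, the number $q$ of zeros $s_1,\ldots,s_q$ of $Q$ in $|s|\leq4$ is $O(1)$.
This proves the first assertion.

Write $Q(s)=Q_1(s)\prod_j(s-s_j)$.
Then $|Q_1|\ll1$ on $|s|=8$, hence inside that circle, and $|Q_1(0)|\geq4^{-q}|Q(0)|\gg1$.
Since $\log|Q_1|$ is harmonic for $|s|<4$, Harnack's inequality shows that $\log|Q_1|=O(1)$ for $|s|\leq1$.
Also $\int_{-1}^1\log^2|s-s_j|\,ds\ll1$ for each $j$.
Therefore $\int_{-1}^1\log^2|Q(s)|\,ds\ll1$, and the second assertion follows from \eqref{comparable}.
\end{proof}

The second lemma reinserts the profile, with constants that do not depend on $p$.
Put $w=W/\norm{W}{\infty}$ and $\delta=2^{-c_0n}$.

\begin{lemma}\label{moments}
For $0<p<\infty$, we have
\[
\int w^p|X_n|^p=\frac{2}{p+2}\int w^p+O(\delta)\qquad\text{and}\qquad\int w^p\gg\frac1{p+2}.
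\]
\end{lemma}
\begin{proof}
Let $I$ be an arc and let $0\leq t\leq1$.
Since $c_0\leq1$, Theorem \ref{local} shows that $\{z\in I:|X_n(z)|>t\}$ has measure $(1-t^2)|I|+O(\delta)$.
Integrating against the probability measure $pt^{p-1}\,dt$ on $[0,1]$ gives
\[
\int_I|X_n|^p=\frac{2}{p+2}|I|+O(\delta).
\]
Since $w^2$ is a trigonometric polynomial of degree less than $\ell$, each set $\{w>t\}$ is a union of at most $\ell$ arcs.
So the last formula also holds with $\{w>t\}$ in place of $I$.
A second integration against $pt^{p-1}\,dt$ proves the first assertion.

The function $w^2$ is Lipschitz and has maximum $1$.
So $w^2\geq1-1/(p+2)$ on an arc of measure $\gg1/(p+2)$, and on that arc $w^p\geq e^{-1/2}$.
\end{proof}

We can now treat all norms together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi$ be uniformly distributed in $\Disc$, independently of $z\in\T$.
Then $|\xi|^2$ is uniform in $[0,1]$, so $\norm{\xi}{p}=\kappa_p/\sqrt2$ for all $p\in[0,\infty]$.
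Put
\[
\alpha(p)=\norm{wX_n}{p}\qquad\text{and}\qquad\beta(p)=\norm{w\xi}{p}=\norm{w}{p}\norm{\xi}{p}.
\]
Both are nondecreasing functions from $[0,\infty]$ to $[0,1]$.
When multiplied by $\sqrt2\,\norm{W}{\infty}$, they become $\norm{f_n}{p}/\norm{f_n}{2}$ and $\kappa_p\norm{W}{p}$.
Let $\varepsilon=\delta^{1/3}$.
We shall show that $|\alpha(p)-\beta(p)|\ll\varepsilon^{1/2}$ for all $p$, which gives \eqref{asymptotic} with $c=c_0/6$.
We may assume that $n$ is large in terms of the seed, so that $\varepsilon$ is small.

Suppose that $\varepsilon\leq p\leq1/\varepsilon$.
Lemma \ref{moments} gives
\[
\bigl(\alpha(p)/\beta(p)\bigr)^p=1+O\bigl((p+2)^2\delta\bigr),
\]
and the error here is $O(\varepsilon)$.
So $|\log(\alpha(p)/\beta(p))|\ll(p+2)^2\delta/p\ll\varepsilon^2$, and hence $|\alpha(p)-\beta(p)|\ll\varepsilon^2$.

Suppose that $1/\varepsilon\leq p\leq\infty$.
By monotonicity and the previous case, both $\alpha(p)$ and $\beta(p)$ lie between $\beta(1/\varepsilon)-O(\varepsilon^2)$ and $1$.
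Lemma \ref{moments} shows that $\beta(1/\varepsilon)^{1/\varepsilon}\gg\varepsilon^2$.
So $\beta(1/\varepsilon)=1-O(\varepsilon\log(1/\varepsilon))$, which suffices.

Suppose that $0\leq p\leq\varepsilon$.
We have $e^t\leq1+t+t^2/2$ for $t\leq0$, and $\log(1+t)\leq t$ for $t>-1$.
So any function $\phi$ on a probability space with $|\phi|\leq1$ and $\int\log^2|\phi|<\infty$ satisfies
\[
\log\norm{\phi}{\varepsilon}\leq\log\norm{\phi}{0}+\frac\varepsilon2\int\log^2|\phi|.
\]
The functions $\log w$ and $\log|\xi|$ are square integrable, and $\int\log^2|X_n|\ll1$ by Lemma \ref{logarithm}.
Taking $\phi=wX_n$ and $\phi=w\xi$, we see that $\alpha$ and $\beta$ vary by $O(\varepsilon)$ on $[0,\varepsilon]$.
Together with the case $p=\varepsilon$, this completes the proof of \eqref{asymptotic}.

Finally, $\norm{W}{2}=1$, and $\norm{W}{p}$ is strictly increasing on $[0,\infty]$ unless the continuous function $W$ is constant.
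Since $W$ is constant exactly when $f_0$ is the interleaving of a Golay pair, the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
Theorem \ref{local}, applied to fixed arcs, shows that $(z,X_n(z))$ converges in distribution to $(z,\xi)$.
The function $\Phi(2W(z)^2|\xi|^2)$ is continuous on $\T\times\Disc$, and this gives the limit in (i).
The inequality and its case of equality follow from Jensen's inequality for each $t>0$, because $\int W^2=1$.

Part (ii) follows from Lemma \ref{logarithm} and the Cauchy-Schwarz inequality.

For (iii), let $q$ be the number of zeros of $a_n$ on $\T$, and let $\eta=\delta^{1/2}$.
Center an arc of measure $\eta2^{-n}$ at each zero, repeated according to multiplicity.
By Lemma \ref{logarithm}, each point lies in $O(1)$ of these arcs.
Bernstein's inequality gives $\norm{a_n'}{\infty}\ll2^n$, so $|X_n|\ll\eta$ on all of them by \eqref{comparable}.
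Theorem \ref{local} with $I=\T$ now gives $q\eta2^{-n}\ll\eta^2+\delta$, so $q\ll2^n\delta^{1/2}$.
The factor $d$ contributes fewer than $\ell$ further zeros to $f_n$.
\end{proof}

\section{Existence of optimal and nearly optimal binary seeds}\label{sec-binary}

By Theorem \ref{main}, for any $p\not=2$, an optimal binary seed of length $\ell>1$ exists exactly when there is a binary Golay pair of length $\ell/2$.
We do not settle the old problem of determining these lengths.
Turyn \cite{Turyn} constructed binary Golay pairs of every length $2^a10^b26^e$ with $a,b,e\geq0$.
These lengths are dense enough for our purpose, by a theorem of Tijdeman \cite{Tijdeman}: there is an absolute constant $c_2>0$ such that, if $N<N'$ are consecutive integers of the form $2^a5^b$ and $N$ is sufficiently large, then $N'-N<N(\log N)^{-c_2}$.

\begin{proof}[Proof of Theorem \ref{binary}]
All constants in this proof are absolute.
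For (i), we may assume that $\ell$ is large.
Let $t=\lceil\frac12\log_2\ell\rceil$, and let $2^a5^b$ be the largest integer of this form that does not exceed $\ell/2^{t+1}$.
Then $b\leq t$, so $m=2^{t+a}5^b=2^{t+a-b}10^b$ is the length of a binary Golay pair.
By Tijdeman's theorem, $s=\ell-2m$ satisfies $0\leq s\ll\ell(\log\ell)^{-c_2}$.

Let $G$ be the interleaving of such a pair, so that $|G(z)|^2+|G(-z)|^2=4m$ on $\T$.
Concatenate classical Rudin-Shapiro sequences whose lengths are the distinct powers of $2$ that sum to $s$.
The piece of length $2^j$ has peak value at most $2^{(j+1)/2}$, so we obtain a binary sequence $B$ of length $s$ with $\norm{B}{\infty}\ll\sqrt s$.
Let $f_0=G+z^{2m}B$.
The vector $(f_0(z),f_0(-z))$ has Euclidean norm $\sqrt{2\ell}\,W(z)$, so the triangle inequality gives $\sqrt{2\ell}\,W=\sqrt{4m}+O(\sqrt s)$.
Hence $\norm{W-1}{\infty}\ll\sqrt{s/\ell}\ll(\log\ell)^{-c_2/2}$.
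The last assertion of (i) follows because $\kappa_p\leq\sqrt2$ and $\norm{W}{p}$ lies between the minimum and maximum of $W$.

For (ii), we adapt the evaluation at $1$ that Golay \cite{Golay} used for complementary pairs.
Let $f_0$ be the interleaving of $g$ with $h$, and write $|g|^2+|h|^2=\ell+\sum_{j\not=0}b_jz^j$ on $\T$.
Each $b_j$ is even, because $g$ and $h$ are binary and have the same length.
Therefore
\[
\sum_{j\not=0}b_j^2\geq2\Bigl|\sum_{j\not=0}b_j\Bigr|=2\,|g(1)^2+h(1)^2-\ell|\geq2\Delta(\ell).
\]
Since $\norm{W}{4}^4=1+\ell^{-2}\sum_{j\not=0}b_j^2$, the case $p=4$ of Theorem \ref{main} finishes the proof.
\end{proof}

Let $\mu(\ell)$ be the least limiting demerit factor among binary seeds of length $\ell$.
When $4\mid\ell$ and no optimal binary seed exists, Katz, Lee, and Trunov \cite[Theorem 1.6]{KLT2} proved that $\mu(\ell)\geq1/3+32/(3\ell^2)$, with equality for interleavings of what they call almost-complementary pairs.
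Landau \cite{Landau} showed that only $O(x/\sqrt{\log x})$ integers up to $x$ are sums of two squares.
So $\Delta(\ell)\geq(\log\ell)^{1/3}$ for all $\ell$ outside a set of density zero.
Theorem \ref{binary}(ii) therefore improves their excess over $1/3$ by an unbounded factor for almost all such $\ell$, and their bound is attained only on a set of lengths of density zero.

When $4\nmid\ell$ and $\ell>2$, their lower bound for $\mu(\ell)-1/3$ has order $1/\ell$.
The upper bound from Theorem \ref{binary}(i) is only a negative power of $\log\ell$.
The recently announced ultraflat binary polynomials \cite{OpenAI} also give seeds with $\norm{W-1}{\infty}\to0$, but that existence statement includes no rate.
We have not been able to close this gap.

\begin{question}
Is there an absolute constant $\eta>0$ such that $\mu(\ell)\leq1/3+\ell^{-\eta}$ for all sufficiently large $\ell$?
\end{question}

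The exponent that our proof gives in \eqref{asymptotic} is effective but very small, while the fourth moment of the classical polynomials shows that it cannot exceed $1$.

\begin{question}
What is the supremum of the exponents $c$ for which Theorem \ref{main} holds?
\end{question}

\end{document}
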